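\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\wt}{\mathrm{weight}}
\newcommand{\Top}{\mathrm{top}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\cls}[1]{\mathsf{#1}}

\title{Coverability in Branching 1-VASS with Disequality Tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one-counter systems whose runs are trees. A rule adds up the counter values of its premises and a constant given in binary. The result must be nonnegative, and the rule may be guarded by arbitrary linear disequalities among its premises. Our main result is that, for every fixed bound on the number of premises, the supremum of the reachable values of each state is computable in polynomial time. This generalises the theorem of Almagor, Cohen, P\'erez, Shirmohammadi and Worrell on coverability in 1-VASS with disequality tests, which is the case of one premise. Coverability and unboundedness are $\cls{P}$-complete for every fixed bound of at least two, and $\cls{NP}$-complete without a bound. We also show that already the one-premise case needs essentially cubic time under the Strong Exponential Time Hypothesis.
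\end{abstract}

\section{Introduction}

This paper concerns coverability in one-dimensional branching vector addition systems with states (1-BVASS) whose rules carry disequality tests. A typical rule is
\[
  p(x),\ p'(y)\ \to\ q(x+y-7)\qquad\text{if } x\neq 12,\ \ x\neq y,\ \ 3x-5y\neq 1 .
\]
Thus a counter can be tested against constants and also against values computed elsewhere in the run. We show that the largest reachable value of every state, or the fact that there is none, can be determined in time $N^{O(r)}$. Here $N$ is the size of the system, with numbers in binary, and $r$ is the largest number of premises of a rule.

Without branching, the effect of tests has been studied closely. For binary updates, control-state reachability is $\cls{NP}$-complete with equality tests~\cite{HKOW} and $\cls{PSPACE}$-complete with inequality tests~\cite{FJ}. Almagor et al.~\cite{ACPSW} proved that it is in $\cls{P}$ with disequality tests. Theirs is the result closest to ours, and the one we extend. Later, Chistikov et al.~\cite{CLSW} placed reachability of a configuration in that model in the polynomial hierarchy. Shakiba et al.~\cite{SSZ} showed that coverability without tests is in $\cls{AC}^1$.

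For branching systems without tests, coverability and boundedness are $2\cls{EXPTIME}$-complete in unrestricted dimension~\cite{DJLL}. In dimension one they are $\cls{P}$-complete for unary updates~\cite{GHLT}. They remain in $\cls{P}$ for binary updates, because the largest values form the least solution of a system of interval constraints~\cite{LS}. That approach depends on monotonicity, which disequality tests destroy. Equality tests are too strong: one of them suffices to express reachability in binary 1-BVASS, which is $\cls{PSPACE}$-complete~\cite{FLLMS}. Tests between siblings go back to the tree automata of Bogaert and Tison~\cite{BT}.

The analysis in~\cite{ACPSW} works with a fixed weighted graph and a short list of forbidden configurations. With branching we have neither. Along a branch of a run, the weights and the forbidden values are supplied by the side branches. They are therefore outputs of the system, and there can be exponentially many of each. Our main tool is an exchange lemma (Lemma~\ref{lem:exchange}) that counts only the tests on a few short paths. We use it twice: to bound the height of suitably compressed runs, and to search through such runs while storing few values. The cycles used for compression are found as the search proceeds.

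Three ingredients come from~\cite{ACPSW}: residue classes and chains, the pigeonhole argument that shortens a path while controlling its residue, and pruning to the largest values in the highest residue classes. As in~\cite{CLSW}, we use short cycles where~\cite{ACPSW} uses simple ones. Repeatedly accelerating cycles of best transitions is familiar from interval analysis~\cite{GS,LS}.

We complement the algorithm with lower bounds. The problems are $\cls{P}$-complete for each fixed $r\geq 2$ and $\cls{NP}$-complete for unrestricted $r$. Under the Exponential Time Hypothesis (ETH), the exponent $O(r)$ cannot be improved to $o(r)$. Finally, under its strong form (SETH), the original problem of~\cite{ACPSW} cannot be solved in time $O(N^{3-\varepsilon})$.

\section{Definitions}

\paragraph{Branching 1-VASS with Disequality Tests.}
A \emph{1-BVASS with disequality tests} $\VV$ has a finite set $Q$ of \emph{states}, a finite set $I\subseteq Q\times\NN$ of \emph{initial configurations}, and finitely many \emph{rules}
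\[
  q_1(x_1),\dots,q_a(x_a)\ \to\ q(x_1+\dots+x_a+c)\qquad\text{if }\Phi .
\]
Here $a\geq 1$, $c\in\mathbb{Z}$, and $\Phi$ is a finite set of \emph{tests} $\alpha_1x_1+\dots+\alpha_ax_a\neq\beta$ with integer coefficients, not all $\alpha_i$ being zero. A test \emph{involves} $x_i$ if $\alpha_i\neq0$. The rule derives the configuration $(q,x_1+\dots+x_a+c)$ from its \emph{premises} $(q_i,x_i)$ if all tests hold and the new value is nonnegative. The \emph{arity} of $\VV$ is the largest $a$ among its rules.

A \emph{derivation} is a finite tree labelled with configurations, in which leaves are initial and every other node is derived from its children by a rule. Its \emph{height} is the largest number of edges on a branch. A configuration is \emph{reachable} if it labels the root of a derivation, and $\Reach$ is the set of these configurations. For a set $X$ of configurations we write $X(q)=\{x:(q,x)\in X\}$.

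The model of~\cite{ACPSW} is the case of arity one: a guard on a state becomes a test on each rule that enters the state.

\begin{example}\label{ex:running}
Let $I=\{(p,0),(u,2)\}$ and take the single rule $p(x),u(y)\to p(x+y)$ if $x\neq 2^my$. Then $\Reach(p)$ consists of the even numbers up to $2^{m+1}$, and deriving the largest takes height $2^m$. If we add $(u,3)$ to $I$, then $\Reach(p)$ becomes infinite, since the two choices of $y$ never fail for the same $x$.
\end{example}

\paragraph{The Coverability and Unboundedness Problems.}
A state $q$ is \emph{unbounded} if $\Reach(q)$ is infinite. The \emph{Unboundedness Problem} asks whether some state is unbounded. The \emph{Coverability Problem} asks, for a given configuration $(t,z)$, whether $\Reach(t)$ contains a value at least $z$. Both are answered by computing $\sup\Reach(q)\in\NN\cup\{\pm\infty\}$ for all $q$. Numbers are written in binary, and $N$ denotes the size of the input.

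\section{Unboundedness for 1-BVASS with Disequality Tests}

Fix $\VV$ with $n$ states, arity $r$, and at most $k\geq1$ tests per rule. Put
\[
  \kappa=nk,\qquad K=3\kappa+1 .
\]
For a finite set $X$ of configurations, $\Top(X)$ keeps the $K$ largest values of each state, or all of them if there are fewer. Our aim is to find an unbounded state or else to compute $\Top(\Reach)$.

Given $T=\Top(X)$, call $(q,x)$ \emph{old} if $x\in T(q)$, or if $|T(q)|=K$ and $x<\min T(q)$. Otherwise call it \emph{new}. All members of $X$ are old.

\begin{lemma}\label{lem:raise}
If a tuple of old configurations satisfies a set of at most $k$ tests, then so does a tuple from $T$ with the same states and with values that are at least as large.
\end{lemma}
\begin{proof}
Replace the values outside $T$ one at a time. Each has $K>k$ larger candidates in $T$, and each test excludes at most one candidate.
\end{proof}

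Section~\ref{sec:loops} introduces compressed derivations and Section~\ref{sec:exchange} proves the exchange lemma. Section~\ref{sec:height} bounds the height of the derivations that matter, and Section~\ref{sec:algo} gives the algorithm.

\subsection{Loops, Residue Classes and Chains}\label{sec:loops}

An \emph{edge} is a rule together with a position $i$ among its premises. It leads from $q_i$ to the state of the conclusion. Choose reachable \emph{side configurations} for the other premises, satisfying all tests that do not involve $x_i$. This gives a \emph{step} on the edge. The \emph{weight} of the step is $c$ plus the sum of the side values. Its \emph{forbidden values} are the at most $k$ values of $x_i$ that violate a test.

A \emph{path} $\pi$ is a possibly empty sequence of steps with matching states. Its weight is the sum of their weights, and its \emph{cost} is the sum of their numbers of forbidden values. The path is \emph{enabled} at $x\in\NN$ if the counter, started at $x$, stays nonnegative. The least such $x$ is its \emph{drop}. It is \emph{valid} at $x$ if moreover no step is taken from one of its forbidden values. Valid paths preserve reachability. We shall often use that \emph{a path of cost $c$ is invalid at no more than $c$ of the values at which it is enabled}.

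A \emph{loop} at $q$ is a path $\gamma$ from $q$ to $q$ with at most $n$ steps and with weight $W>0$. Its cost is at most $\kappa$. A value is \emph{blocked} if $\gamma$ is enabled but not valid at it. A residue class modulo $W$ is \emph{trivial} if it contains no blocked value, so at most $\kappa$ classes are nontrivial.

Let $\gamma$ be enabled at $x$. We call $x$ \emph{free} for $\gamma$ if $x+W\NN$ contains no blocked value. This holds in particular when the class of $x$ is trivial. If $(q,x)$ is reachable and $x$ is free, then $q$ is unbounded. If $x$ is not free, the least blocked value in $x+W\NN$ is its \emph{end}. Values with the same end form a \emph{chain}, and there are at most $\kappa$ chains.

A \emph{pump} leads from $(q,x)$ to $(q,x+jW)$, where $j\geq1$ and $\gamma^j$ is valid at $x$. A pump that starts in a chain stays in it. Conversely, from any member of a chain there is a pump to each larger member.

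Let $\Gamma$ be a finite set of loops. A \emph{$\Gamma$-derivation} is a derivation in which a node may also be obtained from a single child by a pump along a loop in $\Gamma$. We speak of \emph{rule nodes} and \emph{pump nodes}. Write $R_h(\Gamma)\subseteq\Reach$ for the set of roots of $\Gamma$-derivations of height at most $h$. A configuration is \emph{free} if its value is free for a loop of $\Gamma$ at its state. If $R_h(\Gamma)$ contains no free configuration then it is finite.

We read a branch from the leaf to the root, as a sequence of \emph{moves}. A move is either a pump or a step, and the side configurations of a step are the roots of its \emph{side subtrees}.

A \emph{goal} is a set $G=\{(q,x):x\geq\theta,\ x\notin F\}$ with $\theta\in\NN$ and $|F|\leq K$. For instance, the new configurations of any one state form a goal. Consider a branch whose root is free or lies in $G$. If the root is not free, append a \emph{dummy step} with weight $-\theta$ and forbidden values $F$. This step is valid exactly on $G$. It leads to a dummy state, which has a loop of weight $1$ and cost $0$. In either case the resulting \emph{completed branch} ends in a free value.

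\begin{example}\label{ex:chain}
In Example~\ref{ex:running}, the side configuration $(u,2)$ gives a loop of weight $2$. Its only chain consists of the even numbers up to $2^{m+1}$. The value $1$ is free, although exponentially many larger values are not. So a search cannot simply discard all but the largest values.
\end{example}

\subsection{Exchanging Counter Values}\label{sec:exchange}

Say that $Y\subseteq\NN$ \emph{$(W,\lambda)$-dominates} $x$ if the members of $Y$ above $x$ either meet at least $\lambda$ classes modulo $W$, or include at least $\lambda$ members of the class of $x$. For finite $X$, let $\rep_{W,\lambda}(X)$ be the set of members of $X$ that $X$ does not $(W,\lambda)$-dominate. The next lemma is proved in Appendix~\ref{app:rep}.

\begin{lemma}\label{lem:rep}
The set $\rep_{W,\lambda}(X)$ has at most $\lambda^2$ members and $(W,\lambda)$-dominates every other member of $X$. It does not contain $x$ if $x+d,x+2d,\dots,x+\lambda^2d\in X$ for some $d>0$.
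\end{lemma}

Now take a run that starts at $b_0$ and alternates between paths and loops, entering the $i$-th loop at $a_i$ and leaving it at $b_i$. We show that if $b_0$ is dominated, then a larger starting value either becomes free or rejoins the run at one of its loops. The paths in the statement need not be valid for the original run, which will allow us to shorten them first. Put
\[
  \lambda(s,\ell)=(s+\kappa)(\kappa+1)(\ell+s\kappa^2)+1 .
\]

\begin{lemma}[Exchange]\label{lem:exchange}
Let $\pi_1\gamma_1\pi_2\cdots\pi_s\gamma_s$ be a path, where the $\pi_i$ have total cost at most $\ell$ and $\gamma_i$ is a loop of weight $W_i$. Let $b_0,a_1,b_1,\dots,b_{s-1},a_s\in\NN$ be such that
\begin{enumerate}
\item[(i)] $\pi_i$ is enabled at $b_{i-1}$ and $b_{i-1}+\wt(\pi_i)\in a_i+W_i\NN$, for all $i\leq s$;
\item[(ii)] $\gamma_i$ is enabled at $a_i$ and $b_i\equiv a_i\pmod{W_i}$ for all $i<s$, and $a_s$ is free for $\gamma_s$.
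\end{enumerate}
Suppose that a finite set $Y$ $(W_1,\lambda(s,\ell))$-dominates $b_0$. Then some path $\pi_1\gamma_1^{j_1}\cdots\gamma_{i-1}^{j_{i-1}}\pi_i$, with $i\le s$ and exponents in $\NN$, is valid at some $y\in Y$ and leads it to a value $z$ such that
\begin{enumerate}
\item[(a)] $z$ is free for $\gamma_i$, or
\item[(b)] $i<s$, $z\in a_i+W_i\NN$ and $z\leq b_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Put $c=\ell+s\kappa^2$, $D=(\kappa+1)c$ and $\lambda=\lambda(s,\ell)=(s+\kappa)D+1$. An \emph{$i$-route} is a path $\pi_1\gamma_1^{j_1}\cdots\pi_i$ with all exponents at most $\kappa$. Its cost is at most $c$. It \emph{suits} $y$ if it is enabled at $y$ and leads $y$ into $a_i+W_i\NN$. It then suits all of $y+W_i\NN$.

An $i$-route that suits $y$ is enabled at every $y'\geq y$ and leads it to a value at least $a_i$. Since (a) never occurs, we have:
\begin{quote}
$(*)$ If an $i$-route suits $y$ then, with at most $c$ exceptions, the members of $Y$ that are at least $y$ lie in at most $\kappa$ classes modulo $W_i$.
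\end{quote}

Let $Y_i$ be the set of members of $Y$ suited by some $i$-route. We show by induction that $|Y_i|\geq\lambda-(i-1)D$, and we reach a contradiction at $i=s$.

The route $\pi_1$ suits $b_0$. By $(*)$, the members of $Y$ above $b_0$ meet at most $\kappa+c<\lambda$ classes. Hence $\lambda$ of them lie in $b_0+W_1\NN$, and $|Y_1|\geq\lambda$.

Assume the bound for $Y_i$. Apply $(*)$ to $\min Y_i$ and discard the exceptions, leaving at most $\kappa$ classes modulo $W_i$. For each class choose an $i$-route that suits its least member, and hence all its members. Discard the at most $c$ members at which that route is invalid. The remaining set $Z$ satisfies
\[
  |Z|\ \geq\ |Y_i|-D\ \geq\ \lambda-sD\ >\ \kappa D .
\]
Every member of $Z$ is led validly into $a_i+W_i\NN$. If $i=s$ this gives (a), a contradiction. So let $i<s$. As (b) does not occur, every member of $Z$ arrives at a value $b_i+tW_i$ with $t\geq1$.

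Some class has more than $D$ members in $Z$. Let $\rho$ be its route. The $\kappa+1$ routes $\rho\gamma_i^j\pi_{i+1}$, for $0\leq j\leq\kappa$, are enabled at all these members and have total cost at most $D$. So they are all valid at one member. They lead it to values that are at least $a_{i+1}$ and are not free for $\gamma_{i+1}$. Two of these values must therefore agree modulo $W_{i+1}$. It follows that $W_{i+1}$ divides $oW_i$ for some $o$ with $1\leq o\leq\kappa$.

Finally, let $y\in Z$ arrive at $b_i+tW_i$. Choose $j<o$ such that $o$ divides $t+j$, and extend the route of $y$ by $\gamma_i^j\pi_{i+1}$. The new route is enabled at $y$ and leads it to
\[
  b_i+\wt(\pi_{i+1})+(t+j)W_i\ \in\ a_{i+1}+W_{i+1}\NN .
\]
Thus $Z\subseteq Y_{i+1}$, which completes the induction.
\end{proof}

\subsection{The Height of Minimal Derivations}\label{sec:height}

Let $T=\Top(X)$ for a finite set $X\subseteq\Reach$. On each edge that has a step with side configurations in $T$, fix such a step of maximal weight and call it the \emph{best step}. By Lemma~\ref{lem:raise}, if a step has old side configurations, then its edge has a best step of at least the same weight.

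A state $q$ is \emph{active} if $|T(q)|=K$ and some loop of best steps at $q$ is enabled at $\min T(q)$. In that case let $d_q$ be the least drop of such a loop. A set $\Gamma$ is \emph{adequate} for $T$ if, for each active $q$, it contains a loop at $q$ with drop at most $d_q$.

\begin{proposition}\label{prop:height}
There is a bound $h$, polynomial in $n$ and $k$, with the following property. If $R_h(\Gamma)$ contains no free configuration and $\Gamma$ is adequate for $T=\Top(R_h(\Gamma))$, then $\Reach$ is finite and $\Top(\Reach)=T$.
\end{proposition}

\begin{proof}
It suffices to show that every reachable configuration is old. Suppose otherwise. For each active $q$ fix a loop $\gamma_q\in\Gamma$ as in the definition of adequacy, and let $\Gamma'$ be the set of these loops. Freeness and chains now refer to $\Gamma'$.

Among the $\Gamma'$-derivations whose root is new or free, choose one with the fewest rule nodes and, subject to that, the fewest pump nodes. Every node other than the root is then old and not free, and no label repeats on a branch. We shall show that the height is at most $h$. The root then lies in $R_h(\Gamma)$, which is a contradiction.

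Fix a branch. A node $(q,x)$ on it is \emph{pumpable} if $q$ is active and $\gamma_q$ is enabled at $x$. It is \emph{special} if it is pumpable, has its label in $T$, or is the root. A \emph{stretch} is a maximal block of consecutive nodes that are not special. All moves within a stretch are steps.

An infix of a path is \emph{closed} if it starts and ends in the same state. A \emph{shortcut} of a path is obtained by deleting disjoint closed infixes. A shortcut of a shortcut is again a shortcut. If a path has no closed infix of positive weight, then its shortcuts are enabled wherever it is, and they have at least its weight.

\medskip\noindent\textbf{Claim 1.} \emph{The path along a stretch has no closed infix of positive weight.}

Otherwise take a shortest one, starting at the node $(q,x)$. Keep its first step, and replace the rest by a shortcut that repeats no state. The result is a loop enabled at $x$. Its side configurations are old, so there is also a loop of best steps enabled at $x$. Now $(q,x)$ is old and not in $T$, so $|T(q)|=K$ and $x<\min T(q)$. Hence $q$ is active and $d_q\leq x$. The node is therefore pumpable, a contradiction.

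\medskip
Define
\[
  L=(nK+3)\bigl(n(\kappa+1)+2\bigr),\qquad
  \lambda=\lambda\bigl(n\kappa+1,\ (n\kappa+1)Lk+K\bigr),\qquad
  M=(n+1)\lambda^2 .
\]

\noindent\textbf{Claim 2.} \emph{A sequence of nodes along the branch with the same state and strictly decreasing values has length at most $M$.}

Suppose that there is a longer sequence. Let $\WW$ consist of $1$ and the weights of the loops in $\Gamma'$, so that $|\WW|\leq n+1$. By Lemma~\ref{lem:rep}, the sequence contains a node $v_0$ whose value is $(W,\lambda)$-dominated, for every $W\in\WW$, by the set $Y$ of earlier values in the sequence.

Complete the branch, taking as goal the new configurations at the state of the root. If there is a dummy node, count it as pumpable. The last node is now the only free one. Let $u_1$ be the first pumpable node at or after $v_0$. As long as $u_i$ is not the last node, let $v_i$ be the last node in the same chain as $u_i$, and let $u_{i+1}$ be the first pumpable node after $v_i$. No chain is met twice in this process, so it reaches the last node $u_s$ with $s\leq n\kappa+1$. Let $\gamma_i$ be the loop at $u_i$ and $W_i$ its weight. Let $a_i$ and $b_i$ be the values of $u_i$ and $v_i$.

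The part $\sigma_i$ of the branch from $v_{i-1}$ to $u_i$ contains no pump, so it is a path. Its inner nodes are not pumpable, so it has at most $nK+3$ special nodes. Consider all ways to replace the portions of $\sigma_i$ inside stretches by shortcuts. By Claim~1, each resulting path is enabled at $b_{i-1}$ and leads it to a value at least $a_i$. Let $\pi_i$ be a shortest such path for which this value lies in the class of $a_i$ or in a trivial class of $\gamma_i$. It exists because $\sigma_i$ qualifies.

No shortened portion of $\pi_i$ visits a state $\kappa+2$ times. If one did, then deleting the infix from the first visit to the $j$-th, for $j=2,\dots,\kappa+2$, would give $\kappa+1$ shorter paths. By minimality all of them would end in nontrivial classes, so two would end in the same class. The infix between the two corresponding visits would have weight divisible by $W_i$, and we could delete it from $\pi_i$. So $\pi_i$ has at most $nK+3$ portions of at most $n(\kappa+1)$ steps each, and at most $2(nK+3)$ other steps. Its length is at most $L$.

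If some $\pi_i$ ends in a trivial class, take the first such $i$, set $s=i$, and redefine $a_s$ as the value reached. Now Lemma~\ref{lem:exchange} applies and gives $y\in Y$ together with a path that is valid at $y$. We build a $\Gamma'$-derivation as follows. Start with the subtree rooted at the node with value $y$. Follow the path, keeping the side subtrees of the steps of $\pi_1,\dots,\pi_i$ and using a pump for each nonzero power of a loop.
\begin{itemize}
\item In case (a), stop there and remove the dummy step if it was used. The root is free or new.
\item In case (b) we have $a_i\leq z\leq b_i$, so $z$ lies in the chain of $u_i$ and $v_i$. Pump to $b_i$ if necessary, and continue as the original derivation does from $v_i$.
\end{itemize}
Every step of the original branch after $v_0$ is used at most once. The moves between the node with value $y$ and $v_0$ are lost, and they include a step because the value decreases. So the new derivation has fewer rule nodes. This contradiction proves Claim~2.

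\medskip
It remains to count. Suppose that two nodes of the branch lie in the same chain and are at least two moves apart. The later one has the smaller value, since otherwise a single pump could replace those moves. Applying Claim~2 to every second node of a chain shows that each chain contains at most $2M$ nodes. Hence there are at most $2Mn\kappa+nK+1$ special nodes.

Within a stretch, the values at each state strictly decrease by Claim~1. So a stretch has at most $nM$ nodes by Claim~2, and it is followed by a special node. We may therefore take $h=(2Mn\kappa+nK+1)(nM+1)$.
\end{proof}

\subsection{Computing the Largest Values and Deciding Unboundedness}\label{sec:algo}

We first search through derivations of bounded height for a given set of loops.

\begin{proposition}\label{prop:search}
Given $\VV$, $\Gamma$ and $h$, one can either find a reachable free configuration, or establish that $R_h(\Gamma)$ contains none and compute $\Top(R_h(\Gamma))$. This takes time $(N+h+\|\Gamma\|)^{O(r)}$, where $\|\Gamma\|$ is the size of the description of $\Gamma$.
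\end{proposition}

\begin{proof}
Let $\WW$ consist of $1$ and the weights of the loops in $\Gamma$, and put $\lambda=\lambda(h+1,hk+K)$. We compute sets $S_i\subseteq R_i(\Gamma)$ for $i=0,\dots,h$, starting with $S_0=I$. We stop if one of them contains a free configuration. Otherwise let $C_{i+1}$ consist of $S_i$ and everything obtained from $S_i$ by one rule or one pump, and put
\[
  S_{i+1}(q)=\bigcup_{W\in\WW}\rep_{W,\lambda}\bigl(C_{i+1}(q)\bigr).
\]
The results of pumping one configuration along one loop form a finite arithmetic progression. By Lemma~\ref{lem:rep} we need only list its $\lambda^2$ largest terms, and $|S_{i+1}|\leq n|\WW|\lambda^2$. A pump never produces more than the largest blocked value of its loop. So all values are at most $(r+1)^h$ times the largest magnitude of a constant of $\VV$ or a blocked value. The time bound follows.

Suppose that the procedure does not stop early. Let $G$ be a goal such that $R_h(\Gamma)$ contains a configuration that is free or in $G$. We claim that $S_h$ meets $G$. Define an \emph{$i$-witness} like a $\Gamma$-derivation, but with leaves in $S_i$, with height at most $h-i$, and with a root that is free or in $G$. There is a $0$-witness, and an $h$-witness proves the claim.

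Take an $i$-witness with $i<h$ and delete its nodes at depth $h-i$. All leaves now lie in $C_{i+1}$. Suppose that a leaf $(q,x)$ is not in $S_{i+1}$. Then $S_{i+1}(q)$ $(W,\lambda)$-dominates $x$ for every $W\in\WW$. The completed branch from this leaf consists of paths $\pi_1,\dots,\pi_s$ separated by pumps, and it ends in a free value. Here $s\leq h+1$, and the paths have total cost at most $hk+K$.

Apply Lemma~\ref{lem:exchange} with $b_0=x$ and $Y=S_{i+1}(q)$, letting the other $a_j$ and $b_j$ be the values on the branch. Replace the leaf by $(q,y)$ and follow the path given by the lemma, keeping the side subtrees of its steps. In case (a) stop there, removing the dummy step if it was used. In case (b) rejoin the branch by what remains of the original pump.

The root is still free or in $G$. Up to the exponents of pumps, the moves of the new branch form a subsequence of the old ones. Hence the height does not grow, and fewer leaves lie outside $S_{i+1}$. Repeating this yields an $(i+1)$-witness, and the claim follows.

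Taking a goal that misses $S_h$ shows that $R_h(\Gamma)$ contains no free configuration. Next, let $(q,z)\in R_h(\Gamma)\setminus S_h$. At least $K$ values in $S_h(q)$ exceed $z$. Otherwise the goal with threshold $z$ that excludes these values would contradict the claim. Hence $\Top(R_h(\Gamma))=\Top(S_h)$.
\end{proof}

New values can give heavier steps, and hence new loops. The next lemma limits how often this can happen. It generalises the second half of Example~\ref{ex:running} and is proved in Appendix~\ref{app:many}.

\begin{lemma}\label{lem:many}
Let $\gamma$ be a loop at $q$ that is enabled at $K$ members of $\Reach(q)$, and let $\sigma$ be one of its steps. If the edge of $\sigma$ has $2K$ steps of pairwise distinct weights, all at least $\wt(\sigma)$, then $q$ is unbounded.
\end{lemma}

\begin{proposition}\label{prop:core}
In time $N^{O(r)}$ one can either find an unbounded state, or establish that $\Reach$ is finite and compute $\Top(\Reach)$.
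\end{proposition}

\begin{proof}
Take $h$ from Proposition~\ref{prop:height} and let $\Gamma_0=\emptyset$. In round $j$, apply Proposition~\ref{prop:search} to $\Gamma_j$. If it finds a free configuration, return its state. Otherwise we obtain $T_j=\Top(R_h(\Gamma_j))$, and we compute the best steps for $T_j$. If $\Gamma_j$ is adequate for $T_j$, return $T_j$, which is correct by Proposition~\ref{prop:height}. If not, form $\Gamma_{j+1}$ by adding a loop of best steps with drop $d_q$ at each active state $q$ where adequacy fails.

These loops can be found in polynomial time. For a given $x$, dynamic programming yields the largest value at each state after $i\leq n$ best steps from $(q,x)$, with the counter kept nonnegative and forbidden values ignored. This decides whether a loop of best steps is enabled at $x$, and binary search then finds $d_q$.

The sets $R_h(\Gamma_j)$ increase with $j$. So the weights of best steps never decrease, by Lemma~\ref{lem:raise}. Nor does $\min T_j(q)$ decrease once $|T_j(q)|=K$.

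Suppose that round $j$ adds a loop $\gamma$ at a state $q$ that has received a loop before. Then $\gamma$ has smaller drop than the earlier loop, so it is enabled at $\min T_{j-1}(q)$. Some edge $e$ of $\gamma$ must have a heavier best step than in round $j-1$, or have had none in that round. Otherwise a loop with the same drop was available in round $j-1$, and $\Gamma_j$ would be adequate at $q$. Charge the addition to the pair $(q,e)$.

If a pair $(q,e)$ is charged $2K$ times, return $q$. This is correct by Lemma~\ref{lem:many}, applied to the loop of the first charge and the best steps on $e$ in the $2K$ rounds. The number of rounds is therefore polynomial in $N$.

Finally, if all side values in $\Gamma_j$ are at most $B$, then its blocked values are at most $2^{\mathrm{poly}(N)}(B+1)$. By the bound in the proof of Proposition~\ref{prop:search}, each round adds only polynomially many bits to the numbers involved.
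\end{proof}

With branching, an unbounded state need not help to cover the target, since the other premises of a rule may be unavailable. So we remove unbounded states one at a time.

\begin{theorem}\label{thm:main}
Given a 1-BVASS with disequality tests of size $N$ and arity $r$, the values $\sup\Reach(q)$ of all states $q$ can be computed in time $N^{O(r)}$. In particular, for every fixed arity the Coverability and Unboundedness Problems are in $\cls{P}$.
\end{theorem}

\begin{proof}
We maintain a set $\Omega$ of unbounded states, initially empty. Let $\VV_\Omega$ be obtained from $\VV$ by deleting these states, along with the rules and initial configurations that mention them. Apply Proposition~\ref{prop:core} to $\VV_\Omega$. If it returns a state, add that state to $\Omega$ and repeat.

Otherwise it returns a set $T$. Look for a rule of $\VV$ with the following properties: its conclusion has a state $q\notin\Omega$; at least one premise has its state in $\Omega$; and the premises with states outside $\Omega$ can be given values from $T$ that satisfy all tests involving only those premises. If there is such a rule, add $q$ to $\Omega$ and repeat. If there is none, stop. There are at most $n+1$ iterations.

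A state $q$ added in this way is unbounded. Indeed, choose values for the premises in $\Omega$ one after another. Each remaining test excludes at most one value for the last variable that it involves, so the values can be taken arbitrarily large.

On termination, every configuration that is reachable in $\VV$ and has its state outside $\Omega$ is reachable in $\VV_\Omega$. To see this, take a counterexample with a smallest derivation. The premises of its last rule that have states outside $\Omega$ are reachable in $\VV_\Omega$, and hence old. At least one premise must have its state in $\Omega$. By Lemma~\ref{lem:raise} the algorithm would not have stopped. So the supremum is $\infty$ for $q\in\Omega$, and it is $\sup T(q)$ for all other $q$.
\end{proof}

\section{Lower Bounds}

We first show that Theorem~\ref{thm:main} has the right dependence on the arity.

\begin{theorem}\label{thm:arity}
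For 1-BVASS with disequality tests, the Coverability and Unboundedness Problems are $\cls{P}$-complete for every fixed arity $r\geq2$, and $\cls{NP}$-complete for unrestricted arity. Under ETH, neither can be solved in time $f(r)N^{o(r)}$ for a computable function $f$.
\end{theorem}

\begin{proof}
Hardness for $\cls{P}$ needs no tests~\cite{GHLT}. Given a monotone circuit, take a state for each gate and an initial configuration with value $0$ for each true input. Use two unary rules for a disjunction and one binary rule for a conjunction. Add the rule $t(x)\to t(x+1)$ at the output gate $t$.

Next, take a graph on $\{0,\dots,\nu-1\}$ and an integer $r$. Let $(p,a)$ be initial for every vertex $a$. Take the rule $t(x)\to t(x+1)$ and the rule $p(x_1),\dots,p(x_r)\to t(x_1+\dots+x_r)$. The latter has the tests $x_i+\nu x_j\neq a+\nu b$, for all $i<j$ and all vertices $a,b$ that are equal or nonadjacent. Then $(t,0)$ is coverable, and the system is unbounded, exactly when the graph has an $r$-clique. This proves $\cls{NP}$-hardness. It also proves the last assertion, since under ETH the existence of an $r$-clique cannot be decided in time $f(r)\nu^{o(r)}$~\cite{CHKX}.

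For membership in $\cls{NP}$, note that the algorithm of Theorem~\ref{thm:main} spends superpolynomial time only on enumerating tuples of premises. The number and bit length of the configurations, steps and loops that it retains are polynomial in $N$, whatever the arity. Each of them has a justification from earlier items that can be checked in polynomial time:
\begin{itemize}
\item a configuration is initial, or comes from a rule or a pump;
\item a step comes from its side configurations, and a loop from its steps;
\item an unbounded state comes from a free configuration, from Lemma~\ref{lem:many}, or from a rule as in the proof of Theorem~\ref{thm:main}.
\end{itemize}
The list of these items and justifications certifies a positive answer to either problem.
\end{proof}

We now return to arity one. Without tests, a Bellman--Ford iteration decides coverability with quadratically many arithmetic operations. With tests this is unlikely to be possible, because $O(W)$ tests can single out one value among $W^2$.

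We use the direct-OR theorem of Abboud, Bringmann, Hermelin and Shabtay~\cite{ABHS}. It states that, under SETH, for all $\varepsilon,\eta>0$ there is $\delta>0$ such that no algorithm solves the following problem in time $O(m^{1+\eta-\varepsilon})$. Given $m$ instances of Subset Sum, each with target $O(m^\eta)$ and at most $\delta\log m$ numbers, decide whether at least one has a solution.

\begin{theorem}\label{thm:seth}
Under SETH, neither Coverability nor Unboundedness for 1-VASS with disequality tests can be solved in time $O(N^{3-\varepsilon})$ for any $\varepsilon>0$.
\end{theorem}

\begin{proof}
Take $m$ instances as above with $\eta=2$, and discard numbers that exceed their target. Choose $W\geq2$ with $W=O(m\sqrt{\log m})$ such that the numbers of each instance sum to less than $W^2$.

Starting from the value $0$, an acyclic part of the system chooses an instance, adds a subset of its numbers, and subtracts its target. It ends in a state $p$ with a value $d\in[0,W^2)$, and $d=0$ is possible exactly when some instance has a solution. Add the rules
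\begin{align*}
 p(x)&\to q(x) &&\text{if } x\notin\{W,2W,\dots,(W-1)W\},\\
 q(x)&\to q(x+W) &&\text{if } x\notin\{W^2+1,\dots,W^2+W-1\},\\
 q(x)&\to t(x-2W^2).
\end{align*}
A positive multiple of $W$ is stopped at $p$. If $W$ does not divide $d$, the counter at $q$ stays below $2W^2$. If $d=0$, the second rule can be repeated forever. So $(t,0)$ is coverable, and the system is unbounded, exactly when some instance has a solution.

The system has size $m(\log m)^{O(1)}$ and can be built within the same time bound. Subdividing each rule by a state that carries its tests puts it in the format of~\cite{ACPSW}. An $O(N^{3-\varepsilon})$ algorithm would therefore solve the given problem in time $O(m^{3-\varepsilon/2})$.
\end{proof}

\section{Conclusion}

Coverability with disequality tests remains in polynomial time when runs may branch and sibling values may be tested against each other, provided that the arity is bounded. Unless $\cls{P}=\cls{NP}$, this proviso is necessary.

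We leave two questions open. The first concerns updates $a_1x_1+\dots+a_rx_r+c$ with arbitrary coefficients $a_i\in\NN$, which our proof does not cover. Multiplication can merge residue classes, so pruning would have to respect divisors of the loop weights, and there may be exponentially many of these. The second is the exact exponent for a given arity. Our polynomials have large degree, and already for arity one they are far from the cubic bound of Theorem~\ref{thm:seth}.

\begin{thebibliography}{99}
\bibitem{ABHS} A.~Abboud, K.~Bringmann, D.~Hermelin and D.~Shabtay. SETH-based lower bounds for Subset Sum and Bicriteria Path. In \emph{SODA}, 2019.
\bibitem{ACPSW} S.~Almagor, N.~Cohen, G.~A.~P\'erez, M.~Shirmohammadi and J.~Worrell. Coverability in 1-VASS with disequality tests. In \emph{CONCUR}, 2020. arXiv:1902.06576.
\bibitem{BT} B.~Bogaert and S.~Tison. Equality and disequality constraints on direct subterms in tree automata. In \emph{STACS}, 1992.
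\bibitem{CHKX} J.~Chen, X.~Huang, I.~A.~Kanj and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J.~Comput.\ Syst.\ Sci.}, 72(8), 2006.
\bibitem{CLSW} D.~Chistikov, J.~Leroux, H.~Sinclair-Banks and N.~Waldburger. Invariants for one-counter automata with disequality tests. In \emph{CONCUR}, 2024.
\bibitem{DJLL} S.~Demri, M.~Jurdzi\'nski, O.~Lachish and R.~Lazi\'c. The covering and boundedness problems for branching vector addition systems. \emph{J.~Comput.\ Syst.\ Sci.}, 79(1), 2013.
\bibitem{FJ} J.~Fearnley and M.~Jurdzi\'nski. Reachability in two-clock timed automata is PSPACE-complete. In \emph{ICALP}, 2013.
\bibitem{FLLMS} D.~Figueira, R.~Lazi\'c, J.~Leroux, F.~Mazowiecki and G.~Sutre. Polynomial-space completeness of reachability for succinct branching VASS in dimension one. In \emph{ICALP}, 2017.
\bibitem{GS} T.~Gawlitza and H.~Seidl. Precise fixpoint computation through strategy iteration. In \emph{ESOP}, 2007.
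\bibitem{GHLT} S.~G\"oller, C.~Haase, R.~Lazi\'c and P.~Totzke. A polynomial-time algorithm for reachability in branching VASS in dimension one. In \emph{ICALP}, 2016.
\bibitem{HKOW} C.~Haase, S.~Kreutzer, J.~Ouaknine and J.~Worrell. Reachability in succinct and parametric one-counter automata. In \emph{CONCUR}, 2009.
\bibitem{LS} J.~Leroux and G.~Sutre. Accelerated data-flow analysis. In \emph{SAS}, 2007.
\bibitem{SSZ} Y.~Shakiba, H.~Sinclair-Banks and G.~Zetzsche. A complexity dichotomy for semilinear target sets in automata with one counter. arXiv:2505.13749, 2025.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:rep}}\label{app:rep}

Order the classes modulo $W$ that meet $X$ by their largest members in $X$, from the top down. A member of $\rep_{W,\lambda}(X)$ lies in one of the first $\lambda$ classes and is among the $\lambda$ largest members of $X$ in its class. This gives the bound $\lambda^2$.

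Let $x\in X$ be dominated by $X$. Suppose first that the members of $X$ above $x$ meet at least $\lambda$ classes. Then the largest members of the first $\lambda$ classes exceed $x$, and none of them is dominated. Otherwise, the $\lambda$ largest members of the class of $x$ exceed $x$, and none of them is dominated. In both cases these $\lambda$ values lie in $\rep_{W,\lambda}(X)$ and dominate $x$.

For the last assertion, let $o$ be the order of $d$ modulo $W$. If $o\geq\lambda$, then $x+d,\dots,x+\lambda d$ lie in distinct classes. If $o<\lambda$, then $x+od,\dots,x+\lambda od$ belong to $X$ and lie in the class of $x$. \qed

\section{Proof of Lemma~\ref{lem:many}}\label{app:many}

Write $\gamma=\alpha\sigma\beta$, and let $p$ be the state at which $\sigma$ starts. Let $x_0$ be the least of the $K$ given values plus $\wt(\alpha)$. For each of the $2K$ given steps $\sigma'$, the path $\sigma'\beta\alpha$ has positive weight and is enabled at every $x\geq x_0$.

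Call a value \emph{bad} if at least $K$ of the $2K$ steps forbid it. Each step forbids at most $k$ values, so at most $2k$ values are bad. Since $K>\kappa+2k$, the path $\alpha$ is valid at one of the $K$ given values and leads it to a value that is not bad. So some $x\geq x_0$ in $\Reach(p)$ is not bad.

From any such $x$, more than $K$ of the steps $\sigma'$ are valid, and they produce distinct values. The path $\beta\alpha$ is invalid at no more than $\kappa$ of these values, and it leads at most $2k$ of them to bad values. Hence some $\sigma'\beta\alpha$ is valid at $x$ and leads to a larger member of $\Reach(p)$ that is not bad.

This can be repeated forever. Each repetition passes through $q$ with a value at least $x+\wt(\sigma\beta)$, so $q$ is unbounded. \qed

\end{document}
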